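\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\norma}[1]{\|{#1}\|_1}

\title{Dirac isospectrality and rigidity of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct non-isometric Dirac isospectral lens spaces in every odd dimension $n\geq7$. This disproves a conjecture of Boldt and Lauret in every dimension $n\equiv1\pmod 4$ with $n\geq9$. We also prove Boldt's conjecture that the Dirac spectrum determines a three-dimensional lens space, including its orientation and spin structure. In dimension five, the only one that remains open, we show that Dirac isospectral lens spaces have isometric covers whose degree is bounded by an absolute constant.
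\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L=L(q;s_1,\dots,s_m)$ be a lens space of dimension $n=2m-1\geq3$ with a fixed spin structure. The eigenvalues of its Dirac operator are among the numbers $\pm(k+\frac n2)$, $k\geq0$, so all the geometric information in the spectrum lies in the multiplicities. This paper is concerned with the dimensions in which they determine $L$.

B\"ar~\cite{Bar} expressed the generating functions of the multiplicities as sums over the fundamental group. Boldt and Lauret~\cite{BL} computed the multiplicities by counting the points of an affine lattice according to their one-norm. With this formula they constructed non-isometric Dirac isospectral lens spaces in dimensions $7$ and $8r+3$, $r\geq1$, and they found examples in dimension $15$ by computer. They conjectured that there are none when $n\equiv1\pmod4$ (\cite[Conj.~6.3]{BL}, see also the survey \cite{LMR2}). In dimension three, Boldt~\cite{Boldt} proved spectral rigidity for prime $q$ and conjectured it for all $q$. We know of no later progress on either conjecture.

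Our main result decides the question in every dimension other than five, and gives a partial answer there.

\begin{theorem}\label{thm1:main}
\begin{enumerate}
\item In every odd dimension $n\geq7$ there are Dirac isospectral lens spaces, with fundamental group of odd order, which are not isometric. If $n\neq9,13,17$, there are infinitely many such pairs.
\item Two Dirac isospectral spin lens spaces of dimension $3$ are related by an isometry preserving the orientations and the spin structures.
\item There is a positive integer $K$ with the following property. If two $5$-dimensional spin lens spaces with fundamental group of order $q$ are Dirac isospectral, then their covers of degree $\gcd(q,K)$ are isometric. In particular, the lens spaces are isometric if $q$ is coprime to $K$.
\end{enumerate}
\end{theorem}

The simplest of our counterexamples to the conjecture of Boldt and Lauret is the $9$-dimensional pair
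\[
L(17;2,4,5,6,7),\qquad L(17;2,3,4,6,7).
\]
This pair, and our examples in dimensions $13$ and $17$, lie in ranges where the computer search reported in \cite[\S6]{BL} found nothing. We do not know the cause of the discrepancy. Our verification is exact and can be carried out by hand (see Table~\ref{table}).

We have not been able to decide whether one can take $K=1$ in (3), which is the conjecture in dimension five, and our proof gives no value for $K$. However, (3) already separates the Dirac operator from the Laplacian. For every prime $p\geq7$ there are non-isometric Laplace isospectral lens spaces of dimension $5$ with $q=p^2$ \cite{LMR}.

Several ingredients come from the Laplace case. For (1) we adapt the construction of Lauret, Miatello and Rossetti~\cite{LMR}, in the form given by DeFord and Doyle~\cite{DD}. Whether this can be done was asked in \cite[Rem.~6.6]{BL} and \cite[Problem~7.2]{LMR2}. We show that it works for an even number of parameters, and we then change the parity by appending a full residue class of parameters. A variation of this kind is mentioned for the Hodge Laplacian among the open questions of \cite{DD}. In dimensions $9$, $13$ and $17$ we use instead Ikeda's idea~\cite{Ikeda} of passing to the complement of the set of parameters. The proof of (2) follows the method of Ikeda and Yamamoto~\cite{IY,Ya}, which combines residues with the linear independence of cotangents. The residues computed in \cite{Boldt} contain extra roots of unity that obstruct this method. We avoid them by treating each quadrant of the lattice separately. For (3), Mann's theorem~\cite{Mann} reduces the problem to an identity between meromorphic functions, which we solve.

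The paper is organized in four further sections. Section~\ref{sec:prelim} restates the criterion of \cite{BL} in terms of sums over roots of unity. Parts (1), (2) and (3) of Theorem~\ref{thm1:main} are proved in Sections~\ref{sec:families}, \ref{sec:three} and~\ref{sec:five} respectively.

\section{Preliminaries}\label{sec:prelim}

In this section we collect the known facts that we need and derive two expressions for the spectrum.

\subsection{Lens spaces and affine congruence lattices}
Let $s=(s_1,\dots,s_m)$ be a tuple of integers coprime to $q$. The lens space $L(q;s)$ is the quotient of $S^{2m-1}\subset\C^m$ by the group generated by $\gamma=\operatorname{diag}(e^{2\pi is_1/q},\dots,e^{2\pi is_m/q})$. By Weyl's law, the Dirac spectrum determines $m$ and $q$.

We call two tuples of units of a commutative ring \emph{equivalent}, and write $s\sim s'$, if one is obtained from the other by permuting the entries, changing some signs and multiplying all entries by one unit. The spaces $L(q;s)$ and $L(q;s')$ are isometric if and only if they are homeomorphic, and if and only if $s\sim s'$ in $\Z/q\Z$ (see \cite[Prop.~2.2]{BL}).

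The spin structures on $L(q;s)$ correspond to the lifts $\widetilde\gamma\in\Spin(2m)$ of $\gamma$ with $\widetilde\gamma^q=1$. There is one if $q$ is odd. If $q$ is even, there are two for $m$ even and none for $m$ odd \cite{Franc}. The \emph{affine congruence lattice} $\mathcal L$ of a spin lens space consists of the weights $\mu=\frac12(a_1,\dots,a_m)$ of $\Spin(2m)$, with all $a_j$ odd, that are trivial on $\widetilde\gamma$. For odd $q$ this condition reads $\sum_ja_js_j\equiv0\pmod q$.

Let $R(\mu)$ be the number of negative entries of $\mu$, let $\norma\mu=\frac12\sum_j|a_j|$, and set
\[
\vartheta^\pm(z)=\sum_{\mu\in\mathcal L}(\pm1)^{R(\mu)}z^{2\norma\mu},\qquad |z|<1.
\]
The multiplicity formula \cite[Thm.~4.3]{BL} has the following consequence.

\begin{theorem}[{\cite[Cor.~4.5]{BL}}]\label{thm2:BL}
Two spin lens spaces of the same dimension are Dirac isospectral if and only if they have the same $\vartheta^+$ and the same $\vartheta^-$.
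\end{theorem}

\subsection{Sums over roots of unity}
Put
\[
E(x)=\frac{x}{1-x^2}=x+x^3+x^5+\cdots,\qquad f_\pm(\zeta)=E(z\zeta)\pm E(z\zeta^{-1}).
\]
For odd $q$, the orthogonality of characters gives
\begin{equation}\label{eq2:theta}
\vartheta^\pm(z)=\frac1q\sum_{\zeta^q=1}\prod_{j=1}^mf_\pm(\zeta^{s_j}).
\end{equation}
We write $c_a=c_a(\zeta)=\zeta^a+\zeta^{-a}$. This number is nonzero when $\zeta$ has odd order. With $w=z^2+z^{-2}$ we have $f_+(\zeta)=(z^{-1}-z)\,c_1/(w-c_2)$. For $d\mid q$ we define
\[
Z_d(w)=\sum_{\ord\zeta=d}\ \prod_{j=1}^m\frac{c_{s_j}}{w-c_{2s_j}}.
\]

\begin{lemma}\label{lem2:divisors}
Let $q$ and $m$ be odd. Then $L(q;s)$ and $L(q;s')$ are Dirac isospectral if and only if they have the same $Z_d$ for every $d\mid q$. In that case $L(d;s)$ and $L(d;s')$ are Dirac isospectral for every $d\mid q$.
\end{lemma}

\begin{proof}
Since $m$ is odd, the symmetry $\mu\mapsto-\mu$ shows that $\vartheta^-=0$. Moreover $q\vartheta^+=(z^{-1}-z)^m\sum_{d\mid q}Z_d$. The rational functions $Z_d$ vanish at infinity, and the poles of $Z_d$ are of the form $\xi+\xi^{-1}$ with $\ord\xi=d$. Hence their sum determines each of them. Finally, $Z_d$ depends only on $s$ modulo $d$.
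\end{proof}

\section{Dirac isospectral lens spaces in dimensions $n\geq7$}\label{sec:families}

We first construct infinite families, and then treat the three dimensions that they miss.

\subsection{Infinite families}
Following \cite{DD}, a tuple of integers $a=(a_1,\dots,a_l)$ is \emph{reversible} modulo $e$ if $-a$ is a translate of $a$ as a multiset in $\Z/e\Z$. It is \emph{hereditarily good} modulo $r$ if, for each $e\mid r$, it is reversible modulo $e$ or its entries are distinct modulo $e$.

\begin{lemma}\label{lem3:reflection}
Let $\omega$ be a root of unity of odd order $e$, let $l\geq2$ be even, and let $a_1,\dots,a_l$ be distinct modulo $e$. Then, for $f=f_+$ and for $f=f_-$,
\[
\sum_{\xi^e=1}\prod_{j=1}^lf(x\xi\omega^{a_j})=\sum_{\xi^e=1}\prod_{j=1}^lf(x\xi\omega^{-a_j}).
\]
\end{lemma}

\begin{proof}
Fix $0<|z|<1$ and call the left hand side $\Phi(x)$. It is invariant under $x\mapsto\omega x$. It is also invariant under $x\mapsto-x$, because $f$ is odd and $l$ is even. So it is a rational function of $x^{2e}$. It vanishes at $0$ and $\infty$, and its poles satisfy $x^{2e}=z^{\pm2e}$. They are simple, since the numbers $\omega^{2a_j}$ are distinct. Therefore
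\[
\Phi(x)=\frac{C}{x^{2e}+x^{-2e}-z^{2e}-z^{-2e}}
\]
with $C$ independent of $x$, and $\Phi(x)=\Phi(x^{-1})$. As $f_\pm(x^{-1})=\pm f_\pm(x)$ and $l$ is even, $\Phi(x^{-1})$ is the right hand side.
\end{proof}

\begin{theorem}\label{thm3:families}
Let $r\geq3$ and $t\geq1$ be odd, let $l\geq2$ be even, and let $a\in\Z^l$ be hereditarily good and not reversible modulo $r$. For $k\geq0$, let $b\in\Z^m$, $m=l+kr$, consist of $a$ followed by $k$ copies of $(0,1,\dots,r-1)$. Then
\[
L(r^2t;1+rtb_1,\dots,1+rtb_m)\quad\text{and}\quad L(r^2t;1-rtb_1,\dots,1-rtb_m)
\]
are Dirac isospectral and not isometric.
\end{theorem}

\begin{proof}
We sort the terms of \eqref{eq2:theta} according to $\omega=\zeta^{rt}$, whose order $e$ divides $r$. The set of $\zeta$ with a given $\omega$ is a union of cosets of $\langle\omega\rangle$, and it suffices to compare the two sums on one coset. We have $\zeta^{1\pm rtb_j}=\zeta\omega^{\pm b_j}$. The last $kr$ parameters contribute the factor $\prod_{j=0}^{r-1}f(\zeta\omega^j)^k$, which is the same for both spaces and is constant on the coset. What remains is the identity in Lemma~\ref{lem3:reflection}. It holds by that lemma if the $a_j$ are distinct modulo $e$, and by a shift of $\xi$ if $a$ is reversible modulo $e$. Theorem~\ref{thm2:BL} gives the isospectrality.

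Suppose that $\ell\epsilon_j(1+rtb_j)\equiv1-rtb_{\sigma(j)}\pmod{r^2t}$ for a unit $\ell$, signs $\epsilon_j$ and a permutation $\sigma$. Reducing modulo $rt$, we see that all the $\epsilon_j$ are equal and that $\ell\epsilon_j=1+rtc$ for some $c$. Then $b_j+c\equiv-b_{\sigma(j)}\pmod r$. After removing the complete residue systems, this says that $a$ is reversible modulo $r$, a contradiction.
\end{proof}

The case $a=(0,1,2,4)$, $k=0$, $t=1$ is \cite[Thm.~5.6]{BL}.

\begin{corollary}\label{cor3:dimensions}
For every $m\geq4$ with $m\neq5,7,9$ there are infinitely many pairs of non-isometric Dirac isospectral lens spaces of dimension $2m-1$.
\end{corollary}

\begin{proof}
For even $l$ with $4\leq l\leq r-3$, take $a=(0,1,\dots,l-2,l)$. Its cyclic sequence of gaps modulo $r$ is $1,\dots,1,2,r-l$ with $r-l\geq3$, so $a$ is not reversible. It is hereditarily good if $r$ is prime. The same holds if $r=9$ and $l=4$, since $(0,1,2,4)$ is reversible modulo $3$. As $t$ is an arbitrary odd number, it remains to choose $r$, $l$ and $k$.

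For $m$ even take $l=m$, $k=0$ and a prime $r\geq m+3$. For $m=11$ and $m=13$ take $l=4$, $k=1$ and $r=m-4$. For odd $m\geq15$, let $r\geq11$ be the largest prime not exceeding $m-4$, and take $l=m-r$, $k=1$. The next prime $r'$ satisfies $m-2\leq r'\leq2r-5$, so $l\leq r-3$. The upper bound for $r'$ is immediate for $r\leq23$. For larger $r$ it holds because there is a prime between $x$ and $6x/5$ for every $x\geq25$ \cite{Nagura}.
\end{proof}

\subsection{Dimensions $9$, $13$ and $17$}
For odd $q$ let $U_q$ be the set of integers coprime to $q$ in the interval $[1,q/2)$. For $T\subset U_q$, let $L_q[T]$ be the lens space whose parameters are the elements of $U_q\smallsetminus T$.

\begin{theorem}\label{thm3:small}
In each of the following rows, the lens spaces are pairwise Dirac isospectral and non-isometric:
\[
\begin{array}{ll}
L_{17}[1,3,8],\ L_{17}[1,5,8]&\quad(n=9),\\
L_{33}[1,2,8],\ L_{33}[1,7,16]&\quad(n=13),\\
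L_{23}[1,2],\ L_{23}[1,4],\ L_{23}[1,7]&\quad(n=17).
\end{array}
\]
\end{theorem}

\begin{proof}
Multiplication by a unit permutes $U_q$ up to sign. Hence $\prod_{a\in U_q}c_a/(w-c_{2a})$ depends only on the order $d$ of $\zeta$, and the function $Z_d$ of $L_q[T]$ is this product multiplied by
\[
P_d(T)=\sum_{\ord\zeta=d}\frac{Q_T}{\prod_{t\in T}c_t},\qquad Q_T=\prod_{t\in T}(w-c_{2t}).
\]
By Lemma~\ref{lem2:divisors} we have to show that $P_d(T)$ is constant in each row. This is clear for $d=1$ and $d=3$. For $d=11$ it follows from $5\cdot(1,2,8)\equiv(16,-1,7)\pmod{11}$. Only $d=q$ is left, so it is enough to compare $\sum_{1<d\mid q}P_d(T)$.

We compute in $\Z[\zeta]/(\zeta^q-1)$, using $c_ac_b=c_{a+b}+c_{a-b}$ and $c_{q-a}=c_a$. Let $\Sigma=1+\zeta+\dots+\zeta^{q-1}$. Table~\ref{table} lists $Q_T$ and an element $V_T$ such that $V_T\prod_{t\in T}c_t$ equals $1-\Sigma$ for $q=17,33$ and $1+\Sigma$ for $q=23$. For example, when $q=17$ and $T=\{1,5,8\}$, multiplying $V_T$ successively by $c_1$, $c_5$ and $c_8$ gives
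\[
-c_2+c_3-c_4-c_7,\qquad -c_1-c_3-c_5-c_7,\qquad -c_1-c_2-\dots-c_8.
\]
Thus $V_T$ inverts $\prod_{t\in T}c_t$ at every $q$-th root of unity other than $1$. Writing $\ct$ for the coefficient of $\zeta^0$, we obtain
\[
\sum_{1<d\mid q}P_d(T)=q\ct(V_TQ_T)-V_T(1)\,(w-2)^{|T|}.
\]
Since $\ct(c_a)=0$ and $\ct(c_ac_b)=2\delta_{ab}$ for $1\leq a,b<q/2$, both terms can be read off the table. For every $T$ the result is
\[
\big(\ct(V_TQ_T),\,V_T(1)\big)=
\begin{cases}
(-4w,-2)&\text{if }q=17,\\
(-4w,-4)&\text{if }q=33,\\
(-2w,6)&\text{if }q=23.
\end{cases}
\]
This proves the isospectrality.

The spaces $L_q[T]$ and $L_q[T']$ are isometric only if $T'$ is a translate of $T$ in the group $(\Z/q\Z)^\times/\{\pm1\}$. For $q=17,33,23$ this group is cyclic of order $8,10,11$, generated by $3,5,2$ respectively. The logarithms of the sets $T$ are $\{0,1,2\}$, $\{0,2,5\}$ in the first row, $\{0,2,4\}$, $\{0,3,6\}$ in the second, and $\{0,1\}$, $\{0,2\}$, $\{0,4\}$ in the third. No two in a row are translates.
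\end{proof}

\begin{table}[ht]
\caption{Data for Theorem~\ref{thm3:small}. Here $[a,b,\dots]$ means $c_a+c_b+\cdots$.}\label{table}
\scriptsize
$\begin{array}{c|l|l|l}
q&T&V_T&Q_T\\ \hline
17&1,3,8&[2,7]-[1,4,8]&w^3-[1,2,6]w^2+[1,3,4,5,7,8]w-[3,5,7,8]\rule{0pt}{10pt}\\
&1,5,8&[4]-[3,6]&w^3-[1,2,7]w^2+[1,3,5,6,8,8]w-[4,6,7,8]\\ \hline
33&1,2,8&-[12,13]&w^3-[2,4,16]w^2+[2,6,12,13,14,15]w-[10,11,14,15]\rule{0pt}{10pt}\\
&1,7,16&[2,10,15]-[1,4,9,12,16]&w^3-[1,2,14]w^2+[1,3,12,13,15,16]w-[11,13,15,16]\\ \hline
23&1,2&[3,4,11]&w^2-[2,4]w+[2,6]\rule{0pt}{10pt}\\
&1,4&[2,5,9]&w^2-[2,8]w+[6,10]\\
&1,7&[2,5,6,10]-[4]&w^2-[2,9]w+[7,11]
\end{array}$
\end{table}

Corollary~\ref{cor3:dimensions} and Theorem~\ref{thm3:small} prove Theorem~\ref{thm1:main}(1).

\section{Three-dimensional lens spaces}\label{sec:three}

In this section $q$ is arbitrary. We encode a spin lens space of dimension three by one unit $s$ modulo $2q$. The element
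\[
\widetilde\gamma_s=\big(\cos\tfrac\pi q+\sin\tfrac\pi q\,e_1e_2\big)\big(\cos\tfrac{\pi s}q+\sin\tfrac{\pi s}q\,e_3e_4\big)\in\Spin(4)
\]
satisfies $\widetilde\gamma_s^{\,q}=1$, so it defines a spin structure on $L(q;1,s)$. We call the resulting spin manifold $L_s$. Every three-dimensional spin lens space is of this form. Indeed, for odd $q$ we can choose $s$ odd, and for even $q$ the units $s$ and $s+q$ give the two spin structures.

Let $s^*$ be the inverse of $s$ modulo $2q$. Exchanging the two complex coordinates preserves the orientation and conjugates $\langle\widetilde\gamma_s\rangle$ to $\langle\widetilde\gamma_{s^*}\rangle$. So the next result is Theorem~\ref{thm1:main}(2).

\begin{theorem}\label{thm4:rigid}
If $L_s$ and $L_{s'}$ are Dirac isospectral, then $s'\equiv s$ or $s'\equiv s^*\pmod{2q}$.
\end{theorem}

We use Okada's extension~\cite{Okada} of a theorem of Chowla: for $N\geq3$, the numbers $\cot(\pi x/N)$ with $1\leq x<N/2$ and $\gcd(x,N)=1$ are linearly independent over $\Q$.

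\begin{lemma}\label{lem4:csc}
Let $N\geq3$, $N\neq15,30$, and let $x_1,\dots,x_4$ be units modulo $N$. If $\sum_j\csc(2\pi kx_j/N)=0$ whenever $N\nmid2k$, then the $x_j$ form two pairs of opposite residues.
\end{lemma}

\begin{proof}
Let $C(k)=\sum_j\cot(\pi kx_j/N)$ if $N\nmid k$, and $C(k)=0$ otherwise. Since $\csc2\theta=\cot\theta-\cot2\theta$, the hypothesis gives $C(k)=C(2k)$ for $N\nmid2k$. For $N\mid2k$ both sides are zero.

Write $N=2^eN_0$ with $N_0$ odd, and let $H$ be the group of units modulo $N$ that are powers of $2$ modulo $N_0$. If $\ell\equiv2^j\pmod{N_0}$, then $C(\ell)=C(2^e\ell)=C(2^{e+j})=C(1)$. By Okada's theorem, the odd function
\[
\delta(x)=\#\{j:x_j\equiv x\}-\#\{j:x_j\equiv-x\}
\]
on the units is therefore $H$-invariant. Suppose that $\delta\neq0$. Then $-1\notin H$, and $|H|$ divides the sum of the positive values of $\delta$, which is $2$ or $4$. So $N_0$ divides $2^4-1$, and $-1\notin H$ forces $N_0=15$. Now $|H|=4\varphi(2^e)$ gives $N=15$ or $N=30$, which we excluded. Hence $\delta=0$.
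\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4:rigid}]
The lattice of $L_s$ consists of the points $\frac12(a,b)$ with $a,b$ odd and $a+sb\equiv0\pmod{2q}$. The sum of $z^{a+b}$ over its first quadrant is
\[
H_s(z)=\frac1{2q}\sum_{\zeta^{2q}=1}E(z\zeta)E(z\zeta^s),
\]
and $\vartheta^\pm=2H_s\pm2H_{-s}$. By Theorem~\ref{thm2:BL}, $H_s=H_{s'}$ and $H_{-s}=H_{-s'}$.

Put $u=(s-1)/2$ and $v=(s^*-1)/2$, so that $v\equiv-s^*u\pmod q$. Define $u'$ and $v'$ in the same way from $s'$. Let $\eta=e^{\pi ik/q}$. The terms of $H_s$ that are singular at $z=\eta^{-1}$ are those with $\zeta=\pm\eta$ or $\zeta=\pm\eta^{s^*}$. Their sum is
\[
\begin{cases}
q^{-1}\eta^{2u}E(z\eta)^2&\text{if }\eta^{2u}=\pm1,\\
q^{-1}E(z\eta)\big(E(z\eta^s)+E(z\eta^{s^*})\big)&\text{otherwise.}
\end{cases}
\]
The double poles thus determine the set of $k$ with $\eta^{2u}=1$. Hence $u,v,u',v'$ all have the same additive order $N$ modulo $q$. Since $E(e^{i\theta})=\frac i2\csc\theta$, the residues at the other points give
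\[
\csc\tfrac{2\pi ku}q+\csc\tfrac{2\pi kv}q=\csc\tfrac{2\pi ku'}q+\csc\tfrac{2\pi kv'}q\qquad\text{for }N\nmid2k.
\]

Suppose that the theorem fails, that is, $u'\not\equiv u,v\pmod q$. Then $N\geq3$. By Lemma~\ref{lem4:csc}, either $N\mid30$ or $u+v\equiv0\pmod q$. The second condition means $2u^2=u(s-1)\equiv0\pmod q$. In both cases $q\mid30u^2$. The same argument for $-s$ and $-s'$ shows that $u+1$ and $u'+1$ have the same order and that $q\mid30(u+1)^2$. Therefore $q\mid30$.

For each prime $p\mid q$, the orders of $u$ and $u+1$ tell us whether $p\mid u$ and whether $p\mid u+1$. For $p=2$ this determines $s$ modulo $4$, and for $p=3$ it determines $s$ modulo $3$. For $p=5$ it determines $s$ modulo $5$ up to inversion. Since inversion is trivial modulo $4$ and modulo $3$, we get $s'\equiv s$ or $s'\equiv s^*\pmod{2q}$, a contradiction.
\end{proof}

\section{Five-dimensional lens spaces}\label{sec:five}

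In this section $m=3$, so $q$ is odd. We reduce Theorem~\ref{thm1:main}(3) to a functional equation, and then solve that equation by comparing poles.

\subsection{Reduction to a functional equation}
Call a triple $s$ of units of a commutative ring \emph{admissible} if $s_i\neq\pm s_j$ for $i\neq j$. Its three \emph{pairs} are $\{s_i/s_j,\,s_l/s_j\}$, where $\{i,j,l\}=\{1,2,3\}$ and the members are taken up to sign. We call the elements $\pm s_i/s_j$, $i\neq j$, the \emph{ratios} of $s$. Each member of a pair is a \emph{partner} of the other. If $\{a,b\}$ is a pair, then $s\sim(1,a,b)$. So two triples with a common pair are equivalent. Let
\[
g(\theta,y)=\csc(\theta-y)-\csc(\theta+y)=\frac{2\sin y\cos\theta}{\cos^2y-\cos^2\theta}.
\]

\begin{lemma}\label{lem5:residue}
Let $L(q;s)$ and $L(q;s')$ be Dirac isospectral and not isometric. Then $s$ and $s'$ are admissible modulo $q$. Moreover, for $y=2\pi/q$, the sum of $g(ay,y)\,g(by,y)$ over the three pairs $\{a,b\}$ is the same for $s$ and $s'$.
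\end{lemma}

\begin{proof}
We have $q\geq3$. Let $\eta$ have order $q$, evaluate all $c_a$ at $\eta$, and consider $Z_q$ at $w=c_2$. If $s\sim(1,1,1)$, there is a triple pole. If $s\sim(1,1,a)$ with $a\neq\pm1$, there is a double pole with leading coefficient $2c_1^2c_a/(c_1^2-c_a^2)$. If $s$ is admissible, the pole is at most simple, with residue
\[
2c_1\sum_{\{a,b\}}\frac{c_a}{c_1^2-c_a^2}\,\frac{c_b}{c_1^2-c_b^2}.
\]
By Lemma~\ref{lem2:divisors}, $s$ and $s'$ fall under the same case, which cannot be the first. In the second case we get $(c_a-c_{a'})(c_1^2+c_ac_{a'})=0$. For $\eta=-e^{\pi i/q}$ we have $|c_a|,|c_{a'}|<|c_1|$, so $a'=\pm a$, which is impossible. In the third case take $\eta=e^{2\pi i/q}$.
\end{proof}

\begin{proposition}\label{prop5:functional}
Let $s$ and $s'$ be admissible triples in a commutative $\Q$-algebra, and let $W$ be the $\Q$-span of $1$ and all their ratios. For a ratio $a$, let $G(a)$ be the meromorphic function $\phi\mapsto g(\phi(a),\phi(1))$ on $\Hom_\Q(W,\C)$. If
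\begin{equation}\label{eq5:functional}
\sum_{\text{pairs of }s}G(a)G(b)=\sum_{\text{pairs of }s'}G(a)G(b),
\end{equation}
then $s\sim s'$.
\end{proposition}

We first deduce the theorem from this proposition. We use Mann's theorem~\cite{Mann} in the following form. If a linear combination of roots of unity $\zeta_1,\dots,\zeta_k$ with nonzero integer coefficients vanishes, and no proper nonempty subsum does, then $(\zeta_i/\zeta_j)^{k!}=1$ for all $i,j$.

\begin{proof}[Proof of Theorem~\ref{thm1:main}(3)]
Suppose that no $K$ exists. Then for each $N$ there are Dirac isospectral spaces $L(q_N;s_N)$ and $L(q_N;s_N')$ whose parameters are inequivalent modulo $q_N/\gcd(q_N,N!)$. Put $q_{N,d}=q_N/\gcd(q_N,d)$. By Lemma~\ref{lem2:divisors}, the hypotheses of Lemma~\ref{lem5:residue} hold modulo $q_{N,d}$ whenever $N\geq d$.

Fix a non-principal ultrafilter on the positive integers, to which ``almost all'' will refer. Let $\mathcal A$ be the tensor product of $\Q$ with the ultraproduct of the rings $\Z/q_N\Z$. A sequence $(x_N)$ is zero in $\mathcal A$ if and only if there is a $d$ such that $q_{N,d}\mid x_N$ for almost all $N$. Hence $(s_N)$ and $(s_N')$ define admissible, inequivalent triples $s,s'$ in $\mathcal A$. We get a contradiction by showing that they satisfy \eqref{eq5:functional}.

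After clearing denominators, \eqref{eq5:functional} becomes $\sum_\lambda n_\lambda e^{i\phi(x_\lambda)}=0$. Here the sum is finite, the $n_\lambda$ are universal integers, and the $x_\lambda$ are universal integral linear combinations of $1$ and the quotients $s_i/s_j$, $s_i'/s_j'$. Let $x_1,\dots,x_k$ be the distinct values of the $x_\lambda$ in $\mathcal A$, and let $m_1,\dots,m_k$ be their total coefficients. We claim that all $m_j$ vanish.

Choose $d$ so that all equalities among the $x_\lambda$ hold modulo $q_{N,d}$ for almost all $N$. By Lemma~\ref{lem5:residue},
\[
\sum_{j=1}^km_j\exp(2\pi i\,x_{j,N}/q_{N,d})=0
\]
for almost all $N$. If some $m_j\neq0$, Mann's theorem applied to a minimal vanishing subsum gives $j\neq l$ with $q_{N,d}\mid k!\,(x_{j,N}-x_{l,N})$. One choice of $j,l$ works for almost all $N$. Then $x_j=x_l$ in $\mathcal A$, which is false.
\end{proof}

\subsection{Linear relations}
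The residues of \eqref{eq5:functional} will lead to relations of the following kind.

\begin{lemma}\label{lem5:linear}
Let $\theta_1,\dots,\theta_k$, $k\leq4$, be real affine functions of $y$ with $\cos^2\theta_j\not\equiv\cos^2y$. If $\sum_jg(\theta_j,y)\equiv0$, then the nonzero functions among the $\cos\theta_j$ cancel two by two.
\end{lemma}

\begin{proof}
Remove the zero terms and the terms that cancel two by two, and suppose that something is left. We may assume that all slopes are non-negative and that $\theta_1$ has the largest one, $\rho$. If $\rho=0$, the sum has a pole where $\cos y=\cos\theta_1$. So $\rho>0$.

Let $\kappa=\rho+1$, and let $y_n$ be the solution of $\theta_1+y=n\pi$. Write the sum as $2k$ cosecants, take the residues at $y_n$, and multiply them by $(-1)^{n+1}\kappa$. The cosecants of slope $\kappa$ contribute the number $\mu$ of indices $j$ with $\theta_j-\theta_1\in2\pi\Z$. Every other cosecant has slope of absolute value $\kappa'<\kappa$. If it has a pole at more than one $y_n$, then $\kappa/\kappa'=N/N'$ is a fraction in lowest terms. Its contribution $w(n)$ then takes the values $\pm N/N'$ on one residue class modulo $N$, vanishes elsewhere, and satisfies $w(n+N)=(-1)^{N+N'}w(n)$.

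Average the resulting identity over each residue class modulo the product of the odd $N$. This leaves $w$ unchanged if $N$ and $N'$ are both odd, and removes the contributions of the other cosecants of smaller slope. We obtain
\[
\mu+\sum w(n)=0\qquad\text{for all }n\in\Z,
\]
with at most $8-\mu$ functions $w$, all having $N,N'$ odd and $N\geq3$. The number of nonzero $w(n)$ has the parity of $\mu$, and its mean over $n$ is at most $(8-\mu)/3$.

If $\mu=1$, this number is never $1$, because $N/N'>1$. So it is at least $3>7/3$. If $\mu=2$, it is at least $2$, which forces all $N$ to equal $3$. Then all $w(n)$ are divisible by $3$, whereas $\mu$ is not. If $\mu\geq3$, then $\mu$ of the remaining cosecants equal $\csc(\theta_1-y)$, and there are at most $8-2\mu$ others. The supports of the $w$ cover $\Z$, so $\mu=3$ and they are the three classes modulo $3$. On one of them the identity reads $3\pm9=0$. Each case is contradictory.
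\end{proof}

\subsection{Proof of Proposition~\ref{prop5:functional}}
Suppose that $s\not\sim s'$, so that the triples have no common pair. The first four steps treat the case $W\neq\Q$, and the fifth treats $W=\Q$.

The \emph{rank} of a triple is the dimension of the $\Q$-span of its entries. A ratio $a$ lies in more than one pair of a triple only in two situations:
\begin{itemize}
\item[(I)] $a^2=\pm1$, and $a$ has two partners $b$ and $ab$;
\item[(P)] the triple is equivalent to $(1,a,a^2)$, and the partners are $a^{-1}$ and $a^2$. If $a^3=\pm1$, the three pairs coincide. Otherwise $a$ lies in two pairs.
\end{itemize}
The two situations exclude each other, and (P) cannot hold for both triples. So a ratio has at most four partners in $s$ and $s'$ together, counted with multiplicity. If it has four, then it occurs in both triples, and $a^2=\pm1$ or $a^3=\pm1$.

\medskip\noindent\emph{Step 1. The residues.}
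Choose a $\Q$-linear map $\nu:W\to\R$ with kernel $\Q$ whose maximum on the ratios is $1$. Call a ratio $a$ \emph{top} if $\nu(a)=1$. The top ratios differ by rational numbers, so they are ordered and lie in one plane $W_0=\Q+\Q a$.

Take $\psi:W\to\R$ with kernel $W_0$, replace $\phi$ by $\phi+it\psi$ and let $t\to\infty$. Then $G(b)\to0$ for $b\notin W_0$. Hence \eqref{eq5:functional} holds separately for the pairs contained in $W_0$ and for the other pairs. A pair containing a top ratio lies in $W_0$ exactly when its triple has rank $2$. We fix $\varrho\in\{2,3\}$ and, for the rest of this step, count only ratios and partners in triples of rank $\varrho$.

Let $\nu(x)=1$, and suppose that $\{x-1,x+1\}$ is not a pair. The only factors that are singular along the hyperplane $\phi(x)=\pi$ are $G(x-1)$ and $G(x+1)$, and their residues are opposite. On this hyperplane we therefore have $\sum_b\epsilon_bG(b)=0$, where $b$ runs over the partners of $x\pm1$. Here $\epsilon_b=1$ for the partners of $x-1$ in $s$ and of $x+1$ in $s'$, and $\epsilon_b=-1$ for the others.

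If there are at most four partners, we apply Lemma~\ref{lem5:linear} on a generic real line in the hyperplane, with $y=\phi(1)$. A sign $\epsilon_b=-1$ is absorbed by adding $\pi$ to $\phi(b)$. For each partner $b$ we find that $\cos\phi(b)\equiv0$, or that $\epsilon_b\cos\phi(b)+\epsilon_{b'}\cos\phi(b')\equiv0$ for another partner $b'$. In other words, allowing $b'=b$,
\begin{equation}\label{eq5:match}
b\pm b'=nx,\qquad\text{with $n$ odd if $\epsilon_b=\epsilon_{b'}$ and $n$ even otherwise.}
\end{equation}

Now let $a$ be a top ratio such that $a+2$ is not a ratio. If $\varrho=2$, assume that $a$ is the largest top ratio. Take $x=a+1$. In \eqref{eq5:match}, $|n|\geq2$ would require two top partners with sum $2a+2$. This is impossible, by the rank if $\varrho=3$ and by maximality if $\varrho=2$. The value $n=0$ would give a common pair. So every partner $b$ of $a$ satisfies
\begin{equation}\label{eq5:top}
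\pm b\pm b'=a+1
\end{equation}
for a partner $b'$ of $a$ in the same triple. If $b'\neq\pm b$, we are in situation (I) or (P). In situation (P), \eqref{eq5:top} says that $a$ is a root of one of the polynomials
\begin{equation}\label{eq5:cubics}
(X-1)^2(X+1),\quad(X+1)(X^2+1),\quad X^3-X^2-X-1,\quad X^3+X^2+X-1.
\end{equation}
The last two are irreducible over $\Q$.

\medskip\noindent\emph{Step 2. No triple of rank three has a top ratio.}
Otherwise take $\varrho=3$, and let $a,a-2,\dots,a-2k$ be a maximal string of top ratios with difference $2$. Step~1 applies to $a$. With $-\nu$ in place of $\nu$, it also applies to $2k-a$. In both cases $b'\neq\pm b$, since the rank is $3$. If $k=0$, then $1+a$ and $1-a$ both lie in the span of $b$ and $b'$. This gives $b\in W_0$, contradicting the rank.

So $k\geq1$. Each of $a$ and $2k-a$ is a root of a polynomial in \eqref{eq5:cubics}, also in situation (I). The complex roots of these polynomials have real parts $0$, $\pm1$ and, to two decimals, $1.84$, $-0.42$, $0.54$, $-0.77$. Two of the roots can add up to $2k$ only if both equal $1$. Hence the minimal polynomial of $a$ is $(X-1)^2$, that is, $a^2=2a-1$. This rules out (I), since $a\notin\Q$, and it rules out (P), since the rank is $3$.

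\medskip\noindent\emph{Step 3. Both triples are arithmetic progressions.}
Take $\varrho=2$ and let $a$ be the largest top ratio. We show that $b'\neq\pm b$ cannot occur in \eqref{eq5:top}.

In situation (P), the minimal polynomial of $a$ is a quadratic factor in \eqref{eq5:cubics} other than $X^2\pm1$. So $a^2=2a-1$ and $\nu(a^2)=2$, which is impossible. If $a^2=-1$, then $(1\pm a)b=\pm(1+a)$ gives $b=\pm1$ or $b=\pm a$, contrary to admissibility. If $a^2=1$, write $b=\alpha+\beta a$ with $\alpha,\beta\in\Q$. By \eqref{eq5:top} we may assume $\alpha+\beta=1$. The values of $\nu$ on the ratios $ab$, $b$, $a/b$, $1/b$ are
\[
\alpha,\qquad\beta,\qquad\frac{\alpha}{\alpha-\beta},\qquad\frac{-\beta}{\alpha-\beta}.
\]
They all lie in $[-1,1]$ only if $\alpha\beta=0$, which again contradicts admissibility.

Hence every partner of $a$ is $b=(a+1)/2$, up to sign. So $a$ occurs in only one triple, say $s\sim(1,b,a)$. It lies in only one pair. Otherwise $a^3=\pm1$ and $2a^2=\pm(a+1)$, and $X^6-1$ would have a monic factor over $\Q$ with non-integral coefficients.

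Next take $x=a-1$. We claim that $a-2$ has at most three partners. If it had four, it would be a ratio of $s$, and some homomorphism $\Q[a]\to\C$ would send it to a root of unity $\xi\neq-1$. The image of $(1,b,a)$ would be $(1,\frac{\xi+3}2,\xi+2)$. These numbers have distinct absolute values, so $\pm\xi$ is not a quotient of two of them. This proves the claim.

Thus \eqref{eq5:match} applies to $b$. Since $2b=x+2$, the element $b'$ is a partner of $a-2$. Since $\nu(b)=\frac12$, we have $|n|\leq1$. If $b'$ belongs to $s$, then $n=0$ and $s\sim(1,b,a-2)$. This triple satisfies a linear relation with coefficients $(3,-2,1)$, while the only relation of $(1,b,a)$, up to a factor, has coefficients $(1,-2,1)$. So $b'$ belongs to $s'$, and $b'=\pm(a-3)/2$. With $d=(a-1)/2\notin\Q$ we obtain
\[
s\sim(1,1+d,1+2d),\qquad s'\sim(1,1-d,1-2d).
\]

\medskip\noindent\emph{Step 4. End of the case $W\neq\Q$.}
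Consider \eqref{eq5:functional} for the pairs in $W_0$, in the coordinates $y=\phi(1)$ and $t=\phi(1+d)$. A ratio in $W_0$ has the form $\pm(\rho+\lambda(1+d))$ with $\rho,\lambda\in\Q$ and $\rho\geq0$. We call $\rho$ its \emph{label}. The corresponding factor is singular along $t=0$ exactly when $\rho=1$.

A pair with labels $1$ and $\rho\neq1$ has residue $\lambda^{-1}g(\rho y,y)$ at $t=0$, where $\lambda$ belongs to the first member. If both labels are $1$, the residue is a multiple of $\csc2y$. These functions of $y$ are linearly independent for distinct $\rho\geq0$, because their first positive poles are at $\pi/(\rho+1)$. So the residues of the pairs with labels $1$ and $0$ cancel among themselves.

Such a pair $\{u,v\}$ satisfies $\pm u-1\in\Q v=\Q(1+d)$. Comparing with the relation $(1,-2,1)$, we see that, up to signs, $u=2v-1$ and $v$ is one of
\[
1+d,\qquad\frac{1+d}{1+2d},\qquad1-d,\qquad\frac{1-d}{1-2d}.
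\]
The second and third are not in $\Q(1+d)$. So the first must cancel against the fourth. If $v=\lambda'(1+d)$, the residue is $-g(0,y)/(2\lambda')$. Hence the first and fourth elements are equal, and $s$ and $s'$ have a common pair. This is a contradiction.

\medskip\noindent\emph{Step 5. The case $W=\Q$.}
Write $s\sim(1,b,a)$ and $s'\sim(1,b',a')$ with $1<b<a$ and $1<b'<a'\leq a$. Both sides of \eqref{eq5:functional} are functions of $y=\phi(1)$. The first possible positive pole on the left is $y=\pi/(a+1)$. It is at most simple, with residue $g(by,y)/(a+1)$. Here $by$ lies in $(y,\pi-y)$, an interval on which $g(\cdot,y)$ is strictly decreasing and vanishes at $\pi/2$. So $a=a'$ would imply $b=b'$. Therefore $a'<a$ and the residue is zero. This means that $s\sim(1,1+d,1+2d)$ with $d>0$.

For such a triple, the first positive pole is $y_0=\pi/\max(2d,d+2)$. Indeed, the other ratios are smaller than $b$, so only the term
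\[
\big(\csc2dy-\csc(2d+2)y\big)\big(\csc dy-\csc(d+2)y\big)
\]
can be singular in $(0,y_0]$, and only at $y_0$. The pole is double if $d=2$. It is simple if $d>2$, since $by_0=\pi/2+y_0$. It is also simple if $d<2$, since then $ay_0=2\pi-3y_0$ and $\pi/4<y_0<\pi/2$. As $y_0$ determines $d$, the triple $(1,b',a')$ is not an arithmetic progression. Its first positive pole is thus simple and equals $\pi/(a'+1)=y_0$. In particular $d\neq2$.

Let $d<2$. Comparing residues gives $g(3y_0,y_0)=g(b'y_0,y_0)$. Put $c=\cos y_0$. Since $|\cos3y_0|>c>|\cos b'y_0|$, this equality forces $\cos3y_0\cos b'y_0=-c^2$, that is,
\[
(3-4c^2)\cos b'y_0=c.
\]
The denominator $N$ of $y_0/\pi$ is $3$ or at least $5$. If $N=3$, we get $2\cos b'y_0=\frac12$, which is not an algebraic integer. If $N\geq5$, a Galois conjugate $\tilde c$ of $c$ has $|\tilde c|=\cos(\pi/N)\in(\frac34,1)$, so $|3-4\tilde c^2|<|\tilde c|$. This is impossible, because every conjugate of $\cos b'y_0$ lies in $[-1,1]$.

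Let $d>2$. Then $a'=2d-1$, and comparing residues gives
\[
g(b'y_0,y_0)=-g(\pi/2+y_0,y_0)=g(\pi/2-y_0,y_0).
\]
Hence $b'=d-1$. Now put $y=i\tau$ and let $\tau\to\infty$. For a ratio $u>0$, the function $|G(u)|$ decays like $e^{-|u-1|\tau}$. The three terms on the left and on the right of \eqref{eq5:functional} thus decay at the exponential rates
\[
3d,\quad\frac{2d}{d+1},\quad\frac{3d}{2d+1}\qquad\text{and}\qquad3d-4,\quad2,\quad\frac{3d-2}{2d-1}.
\]
On each side the last rate is strictly the smallest. These two rates agree only for $d=1$. This contradiction completes the proof. \qed

\begin{remark}
The analogue of Theorem~\ref{thm1:main}(3) fails in every dimension $n\equiv3\pmod4$ with $n\geq7$. There the proof of Corollary~\ref{cor3:dimensions} gives examples with $q=p^2$ for all large primes $p$. If Theorem~\ref{thm1:main}(3) holds with $K=1$, then the Dirac spectrum determines the isometry class of a lens space exactly in dimensions $3$ and $5$.
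\end{remark}

\end{document}
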